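# THE ORDER OF BERNSTEIN OPERATORS AND THE ŁOJASIEWICZ GRADIENT INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a germ of holomorphic function at the origin of $\mathbf C^n$, with arbitrary singularities, and let $\theta$ be the best exponent in the inequality $|f|^\theta\le C|df|$. We prove that the smallest order of an operator $P$ satisfying a functional equation $b(s)f^s=P\cdot f^{s+1}$ lies between $1/(1-\theta)$ and $n/(1-\theta)$. Neither constant can be improved, and the upper bound holds with a polynomial $b(s)$ determined by the topological type of $f$. The same exponent measures the gap between the Hodge filtration and the pole order filtration.

*AMS classification:* 32S40, 32C38, 14F10, 32S35. *Keywords:* Bernstein–Sato polynomial, Łojasiewicz exponent, Hodge filtration.

## Introduction

Let $f:(\mathbf C^n,0)\to(\mathbf C,0)$ be a nonzero holomorphic germ, not necessarily reduced. Let $\lambda$ be the smallest exponent such that
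$$|f|^{-1}\le C\,|df/f|^{\lambda}\tag{1}$$
near the origin, off $f^{-1}(0)$. It exists and is rational [10], and $\lambda=1/(1-\theta)$. By Kashiwara's theorem [7], for each integer $k\ge1$ there is an equation
$$b(s)f^s=P(s)\cdot f^{s+k},\qquad 0\ne b\in\mathbf C[s],\quad P\in\mathcal D[s].$$
Let $\kappa_k(f)$ be the smallest order in $\partial_1,\dots,\partial_n$ of such an operator. Our main result (Theorem 3.2) is
$$k\lambda\ \le\ \kappa_k(f)\ \le\ (k+n-1)\lambda .$$
The upper bound holds with an explicit polynomial $b$, read from the monodromy of $f$.

Briançon, Maisonobe and Torrelli [2] raised the problem of constructing the functional equation effectively. They solved it for reduced plane curves, with a polynomial $b$ computed from the eigenvalues of their magic matrix, without estimating the order of $P$. Our theorem reduces the construction, for any germ in any dimension, to one linear system over $\mathcal O$ of prescribed size. For a singular plane curve, $\lambda$ is the largest eigenvalue of the magic matrix (Proposition 3.5).

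When the singularity is isolated, the Bernstein polynomial itself is realized in order at most $5n\lambda$ (Theorem 3.6). For non-isolated singularities the order it requires is not bounded in terms of $n$ and $\lambda$, so one has to allow a multiple (Example 3.7).

We also obtain a converse to Saito's inclusion [18] of the Hodge filtration in the pole order filtration. If $Z=f^{-1}(0)$ is reduced, then (Theorem 3.4)
$$\mathcal O(kZ)\subset F_{\lceil k\lambda\rceil+n-2}\,\mathcal O(*Z).$$
A shifted inclusion for a different filtration, the order filtration of certain free divisors, appears in [5].

The commutative model for these results is the theorem of Briançon and Skoda [3]. It expresses $f^{-k}$ as a polynomial in the functions $f'_{x_i}/f$, of degree at most $\lceil(k+n-1)\lambda\rceil$. This controls only the leading coefficient in $s$ of the functional equation, and we proceed differently. In Section 1 we attach a height to certain sections of $\mathcal O[1/f,s]f^s$, and prepare to test it on smooth hypersurfaces. We use Saito's Hodge modules and the formula of Mustață and Popa [14] for the Hodge filtration. In Section 2 we show that (1) bounds the order of $f^{-\alpha}$ along any smooth hypersurface. That such orders are linear in $\alpha$, with slopes read from a conormal space, is an idea of Sato, Kashiwara, Kimura and Oshima [20], developed in [15], [1] and [11]. Section 3 contains the consequences for the functional equation.

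## 1. Hodge filtration and height

### 1.1. Preliminaries

We work on a small ball $X$ on which (1) holds, and put $Z=f^{-1}(0)$. The *order* of an element of $\mathcal D[s]$ gives weight $0$ to $s$. Its *total order* gives weight $1$ to $s$.

#### 1.1.1. The $V$-filtration

Let $\mathcal N=\mathcal O[1/f,s]f^s$, and set $t\cdot g(s)f^s=g(s+1)f^{s+1}$. With $s=-\partial_tt$, this module is the direct image of $\mathcal O[1/f]$ by the graph of $f$.

Its Kashiwara–Malgrange filtration $(V^\gamma)_{\gamma\in\mathbf Q}$ is a decreasing, exhaustive, left continuous filtration by $\mathcal D[s]$-modules, with discrete jumps [12]. We have $tV^\gamma=V^{\gamma+1}$, and $s+\gamma$ is nilpotent on $\mathrm{gr}_V^\gamma$. Let $\nu_\gamma$ be its order of nilpotency on the stalk at $0$, with $\nu_\gamma=0$ if the stalk is zero. It is the size of the largest Jordan block, for the eigenvalue $e^{-2\pi i\gamma}$, of the monodromy on the perverse sheaf of nearby cycles near $0$. It is therefore a topological invariant of $f$.

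Let $F_pV^\gamma$ be the sheaf of sections of $V^\gamma$ of degree at most $p$ in $s$. The module $V^{>0}$ contains $f^s$ [7]. It is contained in the direct image of $\mathcal O$, which is $\bigoplus_j\mathcal O\,s(s-1)\cdots(s-j+1)f^{s-j}$. Applying $t^N$, we get for $N\in\mathbf N$
$$f^{s+N}\in F_0V^{>N},\qquad F_pV^{>N}\subset\mathcal O[s]_{\le p}\,f^{s+N-p}.\tag{2}$$

#### 1.1.2. The Hodge filtration

For rational $\alpha>0$, put $M_\alpha=\mathcal O[1/f]f^{-\alpha}$. It is a direct summand of the mixed Hodge module obtained by direct image from a cyclic covering of $X\setminus Z$ [17]. All our $\mathcal D$-modules are left modules. The Hodge filtration is normalized so that $F_{-1}M_\alpha=0$, and $F_0M_\alpha=M_\alpha$ off $Z$.

Let $\mathrm{ev}_\alpha:\mathcal N\to M_\alpha$ be evaluation at $s=-\alpha$. Then
$$F_pM_\alpha=\mathrm{ev}_\alpha(F_pV^\alpha).\tag{3}$$
This formula is in [14] and [6, Corollary 1.2]. We recall the argument, which holds in the analytic setting. A translation of $s$ identifies $\mathcal N$ with the direct image of $M_\alpha$ by the graph, and $V^\alpha$ with the step of index $0$ of its $V$-filtration. By Saito's formula for a localization [16, §3.2], [17, §2], the Hodge filtration of this direct image is $\sum_i\partial_t^iF_{p-i}V^\alpha$, where $\partial_t$ is the operator of the translated structure. Passing to the cokernel of $\partial_t$ gives (3).

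We call $\alpha$ *generic* if $\alpha N\notin\mathbf Z$ for every multiplicity $N$ of $f$ on a fixed log resolution. This excludes a discrete set. For generic $\alpha$, the module $M_\alpha$ is the minimal extension of its restriction to $X\setminus Z$. It is then a filtered direct summand of a polarizable Hodge module $\mathcal H$ of weight $n$, with strict support $X$ and $F_{-1}\mathcal H=0$.

We use two properties of a polarizable Hodge module $K$ of weight $w$ [16, §§2.4, 5.1, 5.2]:

- $\mathrm{gr}^FK$ is Cohen–Macaulay, with Lagrangian support;
- the complexes $\mathrm{gr}^F_j\mathrm{DR}\,K$ and $\mathrm{gr}^F_{-j-w}\mathrm{DR}\,K$ are Grothendieck dual.

### 1.2. The height of a section

Fix $\gamma>0$ and write $V=V^\gamma$. Set
$$\mathcal G_p=F_pV/(F_{p-1}V+sF_{p-1}V),\qquad\mathcal G=\bigoplus_{p\ge0}\mathcal G_p .$$
This is a graded module over $\mathrm{gr}\,\mathcal D=\mathcal O[\xi_1,\dots,\xi_n]$. The following lemma is close to the description of Hodge ideals as a flat family in $\alpha$ given in [6].

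**Lemma 1.1.** *For every rational $\alpha>0$ with $V^\alpha=V$, the map $\mathrm{ev}_\alpha$ induces an isomorphism $\mathcal G\simeq\mathrm{gr}^FM_\alpha$ of graded $\mathrm{gr}\,\mathcal D$-modules.*

*Proof.* The kernel of $\mathrm{ev}_\alpha$ is $(s+\alpha)\mathcal N$. Multiplication by $s+\alpha$ is injective on $\mathcal N/V^\alpha$ and raises the degree by one. So the kernel of $\mathrm{ev}_\alpha$ on $F_pV$ is $(s+\alpha)F_{p-1}V$, and we conclude by (3). ∎

By left continuity, the lemma applies to every rational $\alpha\le\gamma$ close to $\gamma$. In particular, $\mathcal G$ is Cohen–Macaulay with Lagrangian support, and $\mathcal G_p$ is supported on $Z$ for $p\ge1$.

**Definition 1.2.** The *height* $\mathrm{ht}(w)$ of a germ $w$ of $V$ at the origin is the least $m\ge 0$ such that $w\in\mathbf C[s]\cdot F_mV$.

In the stalk at $0$, choose vector subspaces $E_p\subset F_pV$ mapping isomorphically onto $\mathcal G_p$. Multiplication by $s$ is injective on $\mathrm{gr}^FV$. Hence
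$$F_\delta V=\bigoplus_{j+p\le\delta}s^jE_p,\qquad V=\bigoplus_pE_p[s].\tag{4}$$
The height of $w\ne0$ is the largest $p$ for which $w$ has a nonzero component in $E_p[s]$. For $0\ne a\in\mathbf C[s]$ and $Q\in\mathcal D[s]$, we thus have
$$\mathrm{ht}(aw)=\mathrm{ht}(w),\qquad\mathrm{ht}(Qw)\le\mathrm{ht}(w)+\mathrm{ord}\,Q.\tag{5}$$

### 1.3. Testing on smooth hypersurfaces

Let $(x_1,\dots,x_n)$ be local coordinates centred at any point of $X$, and let $H=\{x_1=0\}$. We write $U^\bullet$ for the Kashiwara–Malgrange filtration along $H$, indexed so that $\partial_1x_1-\delta$ is nilpotent on $\mathrm{gr}_U^\delta$.

**Proposition 1.3.** *Let $\alpha$ be generic and $M=M_\alpha$. If $k\ge n$ and $k+\gamma>n$, then at the centre of the coordinates*
$$F_kM\cap U^\gamma M\ \subset\ F_{k-1}M+\sum_{i\ge2}\partial_iF_{k-1}M .$$

*Proof.* Say that a filtered $\mathcal D_H$-module $K$ has property $(G_k)$ if
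$$F_kK=F_{k-1}K+\sum_{i\ge2}\partial_iF_{k-1}K.$$
This property passes to filtered direct summands and to strict extensions.

We first show that $\mathrm{gr}_U^\delta M$ has property $(G_l)$ for $0<\delta\le1$ and all $l\ge n$. Consider the nearby cycles $\psi=\bigoplus_{0<\delta\le1}\mathrm{gr}_U^\delta\mathcal H$. The graded pieces $\psi_i$ of the monodromy filtration are polarizable Hodge modules of weight $n-1+i$ on $H$. We have $F_{-1}\psi_i=0$, and for $i\ge0$ the monodromy gives isomorphisms $F_p\psi_i\simeq F_{p+i}\psi_{-i}$. Whatever the sign of $i$, it follows that $F_p\psi_i=0$ for $p<-i$.

The terms of $\mathrm{gr}^F_j\mathrm{DR}\,\psi_i$ are $\Omega_H^q\otimes\mathrm{gr}^F_{j+q}\psi_i$, for $0\le q\le n-1$. This complex is therefore zero for $j<-(n-1+i)$. By duality it is exact for $j>0$. Exactness at its last term is property $(G_{j+n-1})$. This proves the first assertion.

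Now recall the compatibilities between $F$ and $U$ [16, §3.2, 5.1.14]:

(a) $x_1:F_pU^\delta M\to F_pU^{\delta+1}M$ is bijective for $\delta>0$;

(b) $\partial_1:F_p\mathrm{gr}_U^{\delta+1}M\to F_{p+1}\mathrm{gr}_U^\delta M$ is surjective for $\delta\le0$.

The case $\delta=0$ of (b) uses the strict support of $\mathcal H$.

By (a), $\mathrm{gr}_U^\delta M$ has property $(G_k)$ for every $\delta>0$. If $\gamma\le\delta\le0$, write $\delta=\delta_0-j$ with $0<\delta_0\le1$ and $j\in\mathbf N$. Then $k-j=k+\delta-\delta_0>n-1$, so $\mathrm{gr}_U^{\delta_0}M$ has property $(G_{k-j})$. By (b), $\mathrm{gr}_U^\delta M$ has property $(G_k)$.

Let $E$ be the right-hand side of the statement. It is an $\mathcal O$-submodule of the finitely generated module $F_kM$. Applying $(G_k)$ at the successive jumps $\delta\ge\gamma$, and then (a), we find for all large $N$
$$F_kM\cap U^\gamma M\subset E+F_kU^{>N}M\subset E+x_1^NF_kM .$$
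Krull's intersection theorem finishes the proof. ∎

As a first consequence we recover the known bound $n-1$ for the generating level (see [13], [19]), in the form that we need.

**Corollary 1.4.** *For $V=V^\gamma$ with $\gamma>0$, and $p\ge n$,*
$$F_pV=F_{p-1}V+sF_{p-1}V+\sum_{i=1}^n\partial_iF_{p-1}V .$$

*Proof.* Take $\alpha$ generic with $V^\alpha=V$, and any coordinates. By (b),
$$F_pM_\alpha=F_pU^{>0}M_\alpha+\partial_1F_{p-1}M_\alpha.$$
Proposition 1.3 and Lemma 1.1 then give $\mathcal G_p=\sum_i\xi_i\mathcal G_{p-1}$. ∎

The next lemma says that every nonzero symbol is detected by some smooth hypersurface.

**Lemma 1.5.** *Let $v$ be a nonzero germ of $\mathcal G_m$ at the origin, with $m\ge1$. There are points $z\in Z$ arbitrarily close to $0$, and coordinates centred at $z$, such that $v\notin\sum_{i\ge2}\xi_i\,\mathcal G_{m-1,z}$.*

*Proof.* Regard $\mathcal G$ as a coherent sheaf on the cotangent bundle of a small neighbourhood of $0$, with support $\Lambda$. It has no embedded components, so the support of $v$ contains an irreducible component of $\Lambda$. This component has dimension $n$ and lies over $Z$. On it we can choose a smooth point $(z_0,\xi_0)$ of $\Lambda$ with $\xi_0\ne0$.

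There is a Lagrangian plane at this point transverse both to $\Lambda$ and to the cotangent fibre. So there is a quadratic polynomial $g$ with $dg(z_0)=\xi_0$ such that the graph of $dg$ is transverse to $\Lambda$ at $(z_0,\xi_0)$.

The map $\varphi(x,\xi)=\xi-dg(x)$ restricts to a local isomorphism from $\Lambda$ to $(\mathbf C^n,0)$. The local direct image $\varphi_*\mathcal G$ is Cohen–Macaulay of dimension $n$, hence free. The section $v$ therefore has a nonzero value in its fibre at some arbitrarily small $c\in\mathbf C^n$.

Let $(z,\xi)\in\Lambda$ be the point over $c$, and let $I$ be the ideal of the graph of $dg+c$. We have shown that $v\notin I\mathcal G$ at $(z,\xi)$. Since $\xi\ne0$, we may take $g+\langle c,x\rangle$, minus its value at $z$, as first coordinate. In the new coordinates $\xi_2,\dots,\xi_n$ belong to $I$. ∎

## 2. The height and the gradient inequality

### 2.1. Preliminaries

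Let $z\in Z$, and let $g$ be a germ at $z$ with $g(z)=0$ and $dg(z)\ne0$. Let $\mathcal B\subset\mathbf C[s,u]$ be the annihilator of the stalk at $z$ of
$$\mathcal Q=\mathcal D[s,u]f^sg^u\big/\mathcal D[s,u]f^sg^{u+1}.$$
We recall two results.

**(A)** The ideal $\mathcal B$ is nonzero [15]. By [4, Theorems 1.1 and 1.2], each one-dimensional component of its zero set is a line
$$\mathrm{ord}_E(f)\,s+\mathrm{ord}_E(g)\,u+k_E+j=0,\qquad\mathrm{ord}_E(g)>0,\quad j\ge1 .$$
Here $E$ is a divisor on a log resolution of $fg$, and $k_E$ is the order of the Jacobian along $E$.

Since $\{g=0\}$ is smooth, it is log canonical, so $k_E+1\ge\mathrm{ord}_E(g)$. Each line thus has an equation $u+as+c=0$ with $a\ge0$ and $c\ge1$.

**(B)** For the filtration by total order in $\partial,s,u$, the characteristic variety of $\mathcal D[s,u]f^sg^u$ is the closure $W^\sharp$ of
$$\Big\{\Big(x,\ s\frac{df}f+u\frac{dg}g,\ s,\ u\Big)\ ;\ f(x)g(x)\ne0\Big\}$$
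in $T^*X\times\mathbf C^2$. Moreover $W^\sharp\cap\{s=u=0\}$ is Lagrangian. See [8], [1] and the introduction of [11].

### 2.2. The order of $f^{-\alpha}$ along a smooth hypersurface

**Lemma 2.1.** *Each line $u+as+c=0$ in (A) satisfies $a\le\lambda$.*

*Proof.* Let $(x_0,\xi_0,s_0,u_0)$ be a point of $W^\sharp$ with $g(x_0)=0$ and $(s_0,u_0)\ne(0,0)$. It is the origin of a holomorphic arc $(x,\xi,s,u)(\tau)$ such that, for $\tau\ne0$, we have $fg\ne0$ and
$$\xi=s\,\frac{df}f+u\,\frac{dg}g .$$
Let $p\ge0$ and $q\ge1$ be the orders of $f$ and $g$ along the arc. Pairing this identity with $x'(\tau)$ and taking the residue gives $ps_0+qu_0=0$. In particular $s_0\ne0$.

The identity now shows that the components of $df/f$ have poles of order at most $q$ along the arc. By (1), $p\le\lambda q$. So $u_0=-(p/q)s_0$ with $p/q\le\lambda$.

Suppose that $a>\lambda$, and put $\ell=u+as+c$. The generator of $\mathcal Q/\ell\mathcal Q$ is killed by $g$ and by $\ell$. The characteristic variety of this module thus lies in $W^\sharp\cap\{g=0,\ u+as=0\}$. By the above, it lies in $W^\sharp\cap\{s=u=0\}$.

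By (B), $\mathcal Q/\ell\mathcal Q$ is then coherent and holonomic over $\mathcal D$. The endomorphism $s$ has a minimal polynomial $h(s)\ne0$ on its stalk at $z$, so that $h\mathcal Q_z\subset\ell\mathcal Q_z$.

Choose $\ell^rb\in\mathcal B$ with $b$ prime to $\ell$ and $r$ minimal. We have $r\ge1$. But $\ell^{r-1}bh$ also belongs to $\mathcal B$, and $bh$ is prime to $\ell$. This is a contradiction. ∎

**Proposition 2.2.** *Fix $z\in Z$ and coordinates centred at $z$. For all but finitely many rational $\alpha>0$, the germ of $f^{-\alpha}$ at $z$ belongs to $U^{1-\lambda\alpha}M_\alpha$.*

*Proof.* Take $g=x_1$. The greatest common divisor of $\mathcal B$ is $b(s,u)=\prod_i(u+a_is+c_i)$, with $a_i\le\lambda$ and $c_i\ge1$. The ideal $b^{-1}\mathcal B$ has finitely many zeros, so $e(s)b(s,u)\in\mathcal B$ for some $e\ne0$. If $e(-\alpha)\ne0$, we obtain an equation
$$b(-\alpha,u)f^{-\alpha}x_1^u=P(u)\cdot f^{-\alpha}x_1^{u+1}.$$
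Apply to it the map $\sum_ju^jm_jx_1^u\mapsto\sum_j(-\partial_1x_1)^jm_j$, which kills the image of $\partial_1$. As $M_\alpha$ has no $x_1$-torsion, we find in $M_\alpha$
$$\prod_i\big(\partial_1x_1-(c_i-a_i\alpha)\big)f^{-\alpha}\ \in\ \mathcal O\langle x_1\partial_1,\partial_2,\dots,\partial_n\rangle\,x_1f^{-\alpha}.$$
Suppose that $f^{-\alpha}\in U^\delta$ with $\delta<1-\lambda\alpha$. The right-hand side lies in $U^{\delta+1}$. The operator on the left is invertible on $\mathrm{gr}_U^\delta$, because $c_i-a_i\alpha\ge1-\lambda\alpha$. Hence $f^{-\alpha}\in U^{>\delta}$. The result follows, since $U$ is exhaustive and its jumps are discrete. ∎

### 2.3. The height of $B(s)f^s$

**Proposition 2.3.** *Let $\gamma>0$ and $0\ne B\in\mathbf C[s]$. If the germ $w=B(s)f^s$ belongs to $V^\gamma$, its height in $V^\gamma$ is at most $\lceil\lambda\gamma\rceil+n-2$.*

*Proof.* Let $m$ be the height, and suppose that $m\ge\lceil\lambda\gamma\rceil+n-1$. In particular $m\ge n$. Write $w=\sum_js^jv_j$ near $0$, with $v_j\in F_mV^\gamma$. By minimality of $m$, one of the classes $\bar v_j\in\mathcal G_m$ is nonzero at $0$.

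Choose a point $z$ and coordinates for this class, as in Lemma 1.5. This choice does not depend on $\alpha$. For all but finitely many $\alpha$, we then have
$$\sum_j(-\alpha)^j\bar v_j\ \notin\ \sum_{i\ge2}\xi_i\,\mathcal G_{m-1,z}.\tag{6}$$
We can therefore choose a generic rational $\alpha\in\,]0,\gamma[$ with $V^\alpha=V^\gamma$ for which both (6) and the conclusion of Proposition 2.2 hold.

At $z$, the section $\mathrm{ev}_\alpha(w)=B(-\alpha)f^{-\alpha}$ lies in $F_mM_\alpha\cap U^{1-\lambda\alpha}M_\alpha$, and $m+1-\lambda\alpha>n$. By Proposition 1.3, its symbol lies in $\sum_{i\ge2}\xi_i\,\mathrm{gr}^F_{m-1}M_\alpha$. Through the isomorphism of Lemma 1.1, this contradicts (6). ∎

**Proposition 2.4.** *Let $N\in\mathbf N$ and $0\ne B\in\mathbf C[s]$. If $B(s)f^s$ belongs to $V^{>N}$, its height in $V^{>N}$ is at least $\lambda(N-n+1)$.*

*Proof.* By (1), we may assume $|f|\le1\le|df/f|$. For a germ $v\in F_pV^{>0}$, let $c_p(v)\in\mathcal O[1/f]$ be the coefficient of $s^pf^s$. We claim that near $0$
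$$|c_p(v)|\le C\,|f|^{1-n}\,|df/f|^p .$$
For $p\le n-1$ this follows from (2). For $p\ge n$ it follows by induction from Corollary 1.4, since $c_p(\partial_iv')=(f'_{x_i}/f)\,c_{p-1}(v')$ for $v'\in F_{p-1}V^{>0}$.

Let $m$ be the height and $\delta=\deg B$. Applying $t^{-N}$, we see that $B(s-N)f^{s-N}$ has height $m$ in $V^{>0}$. By (4), it is a sum of terms $s^jv$ with $v\in F_pV^{>0}$, $p\le m$ and $j+p\le\delta$. Comparing the coefficients of $s^\delta$ gives
$$|f|^{-(N-n+1)}\le C\,|df/f|^m .$$
We conclude by the minimality of $\lambda$. ∎

## 3. The functional equation

All statements in this section concern germs at the origin.

### 3.1. The order of a Bernstein operator

For $k\ge1$, put
$$B_k(s)=\prod_{0<\beta\le k+n-1}(s+\beta)^{\nu_\beta}.$$
This polynomial depends only on the topological type of $f$, and $B_k(s)f^s\in V^{>k+n-1}$.

**Proposition 3.1.** *Let $k\ge1$, and let $Q\in\mathcal D[s]$ have order at most $r$. Suppose that $w=Qf^s$ belongs to $V^{>k+n-1}$. Then $w=P\cdot f^{s+k}$ for an operator $P$ of order at most $r+(k+n-1)\lambda$ and of total order at most $\deg_sw$.*

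*Proof.* Put $N=k+n-1$ and $V=V^{>N}=V^{N+\varepsilon}$, with $\varepsilon>0$ small. By (5) and Proposition 2.3,
$$\mathrm{ht}(w)=\mathrm{ht}(QB_kf^s)\le r+\lfloor\lambda N\rfloor+n-1 .$$
By (4), $w$ is a sum of terms $s^jv$ with $v\in F_pV$, $p\le\mathrm{ht}(w)$ and $j+p\le\deg_sw$.

If $p\le n-1$, then (2) gives $v\in\mathcal O[s]_{\le p}f^{s+k}$. If $p\ge n$, Corollary 1.4 expresses $v$ through operators of total order at most $p-n+1$ applied to $F_{n-1}V$. In both cases $v=P_v\cdot f^{s+k}$, where $P_v$ has order at most $\max(0,p-n+1)$ and total order at most $p$. ∎

**Theorem 3.2.** *For every nonzero germ $f:(\mathbf C^n,0)\to(\mathbf C,0)$ and every $k\ge1$,*
$$k\lambda\le\kappa_k(f)\le(k+n-1)\lambda .$$
*More precisely, there is an equation $B_k(s)f^s=P\cdot f^{s+k}$ in which $P$ has order at most $(k+n-1)\lambda$ and total order at most $\deg B_k$. In particular, $\lambda=\lim_{k\to\infty}\kappa_k(f)/k$.*

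*Proof.* The upper bound is Proposition 3.1 with $Q=B_k$.

Conversely, suppose that $b(s)f^s=P(s)\cdot f^{s+k}$ with $b\ne0$ and $\mathrm{ord}\,P=c$. Iterating $j$ times gives
$$b(s)\,b(s+k)\cdots b(s+(j-1)k)\,f^s=P(s)P(s+k)\cdots P(s+(j-1)k)\cdot f^{s+jk}.$$
By (2) and (5), this germ lies in $V^{>jk}$ and has height at most $jc$. Proposition 2.4 gives $jc\ge\lambda(jk-n+1)$. Letting $j$ tend to infinity, we get $c\ge k\lambda$. ∎

To find $P$, put $c=\lfloor(k+n-1)\lambda\rfloor$. It suffices to write $B_k(s)f^{c-k}$ as an $\mathcal O$-linear combination of the finitely many elements $s^jf^{c-k-s}\partial^af^{s+k}$ of $\mathcal O[s]$ with $|a|\le c$ and $j+|a|\le\deg B_k$.

**Example 3.3.** Both constants in $\lambda\le\kappa_1\le n\lambda$ are optimal. For a monomial $f=x^a$ we have $\lambda=|a|$, and $P=\partial^a$ attains the lower bound.

Now let $f=x_1^d+\dots+x_n^d$ with $n,d\ge2$, so that $\lambda=d$. We show that
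$$\kappa_1(f)\ge n(d-2)+2 ,$$
which implies that $\kappa_1/\lambda$ tends to $n$ as $d\to\infty$.

Let $b(s)f^s=P\cdot f^{s+1}$ with $b\ne0$ and $\mathrm{ord}\,P\le c$. Take the homogeneous part of degree $-d$ of $P$, and average it over the $d$-th roots of unity acting on each variable. We may then assume that
$$P=\sum p_{a,e}(s)\,\partial^ex^a,\qquad|e|\le c,\quad a-e=dm,\quad m\in\mathbf Z^n,\quad\textstyle\sum_im_i=-1 .$$
For real $z_i>0$ put $|z|=\sum_iz_i$. For $\phi$ homogeneous of degree $-|z|$ and smooth on $\mathbf R_{\ge0}^n\setminus\{0\}$, put
$$I_z(\phi)=\int_{\mathbf R_+^{n-1}}\phi(x_1,\dots,x_{n-1},1)\prod_{i<n}x_i^{z_i-1}\,dx_i .$$
Let $1_i$ be the $i$-th basis vector. We have $I_z(x_i\phi)=I_{z+1_i}(\phi)$, and $I_z(\partial_i\phi)=(1-z_i)I_{z-1_i}(\phi)$ for $z_i>1$; for $i=n$ this uses Euler's identity. When $|z|+ds=0$, Dirichlet's integral gives $I_z(f^s)=d^{1-n}\prod_i\Gamma(z_i/d)/\Gamma(-s)$.

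For $z_i>c$ and $|z|+ds=0$, the functional equation thus becomes $b(s)=R(z,s)$, where
$$R=-(s+1)\sum(-1)^{|e|}p_{a,e}(s)\prod_{i=1}^n(z_i-1)\cdots(z_i-e_i)\,\frac{\Gamma(z_i/d+m_i)}{\Gamma(z_i/d)} .$$
Since $e_i\ge-dm_i$, each product is a polynomial in $z$, of degree $|e|-1\le c-1$. Some $m_i$ is negative, so the product vanishes on the grid $\{1,\dots,d-1\}^n$.

Fix an irrational $s\ll0$ with $b(s)\ne0$. Then $b(s)-R=(|z|+ds)S(z)$ for a polynomial $S$ of degree at most $c-2$. On the grid, $S=b(s)/(|z|+ds)$. The finite difference of order $d-2$ in each variable of this function is nonzero. Hence $c-2\ge n(d-2)$.

### 3.2. Hodge filtration and pole order

**Theorem 3.4.** *For rational $\alpha>0$, let $p(\alpha)$ be the least integer $p$ such that $f^{-\alpha}\in F_pM_\alpha$. Then*
$$p(\alpha)\le\lceil\lambda\alpha\rceil+n-2 .$$
*For $\alpha$ outside a closed discrete subset of $\mathbf R$, we also have $p(\alpha)\ge\lambda(\alpha-n)$.*

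*Proof.* Let $B(s)=\prod_{0<\beta<\alpha}(s+\beta)^{\nu_\beta}$, and let $m$ be the height of $B(s)f^s$ in $V^\alpha$. As $B(-\alpha)\ne0$, formula (3) gives $p(\alpha)\le m$. The upper bound follows from Proposition 2.3.

Between two consecutive jumps of $V$, the data $V^\alpha$, $B$ and $m$ are constant. The class of $B(-\alpha)f^{-\alpha}$ in $\mathrm{gr}^F_mM_\alpha\simeq\mathcal G_m$ is a nonzero polynomial in $\alpha$. So $p(\alpha)=m$, with finitely many exceptions in the interval. Proposition 2.4, with $N=\lceil\alpha\rceil-1$, gives $m\ge\lambda(\alpha-n)$. ∎

### 3.3. The case of plane curves

Let $f=\prod_i(y-a_i(x))^{\mu_i}$ be a distinguished polynomial with at least two distinct Puiseux roots. Write $\mathrm{val}$ for the valuation in $x$. We suppose that the $y$-axis is transverse to the curve, so that $\mathrm{val}(a_i)\ge1$. Put $m_{ij}=\mathrm{val}(a_i-a_j)$, with $m_{ii}=\infty$.

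The generalized magic matrix $A_\mu$ has entries $-\mu_im_{ij}$ off the diagonal, and its columns sum to zero. By [2, §1.4], its nonzero eigenvalues are the numbers $h_i(m_{ij})$, $i\ne j$, where
$$h_i(r)=\sum_l\mu_l\min(m_{il},r).$$

**Proposition 3.5.** *The largest eigenvalue $q$ of $A_\mu$ equals $\lambda$. Consequently $kq\le\kappa_k(f)\le(k+1)q$.*

*Proof.* By [10], $\lambda$ is the supremum, over arcs through $0$ not contained in the curve, of the order of $f$ divided by the order of the pole of $df/f$. For an arc tangent to the $y$-axis, this ratio is $\sum_l\mu_l\le q$.

Consider an arc $y=\phi(x)$ with $\mathrm{val}(\phi)\ge1$. Choose $i$ so that $r=\mathrm{val}(\phi-a_i)$ is maximal, and put $r_i=\max_{j\ne i}m_{ij}\ge1$. Along the arc $\mathrm{val}(f)=h_i(r)$, and
$$\mathrm{val}\big((f'_x+\phi'f'_y)/f\big)=-1.\tag{7}$$
If $r\le r_i$, then (7) shows that the ratio is at most $h_i(r_i)\le q$. If $r>r_i$, then $f'_y/f=\sum_l\mu_l/(\phi-a_l)$ has valuation $-r$. The ratio is then at most $h_i(r)/r\le h_i(r_i)/r_i\le q$.

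Finally, write $q=h_i(m_{ij})$. By the lemma of Kuo and Lu [9], $f'_y$ has a root $\phi$ with $\max_l\mathrm{val}(\phi-a_l)=\mathrm{val}(\phi-a_i)=m_{ij}$. By (7), the ratio along this arc is $q$. ∎

### 3.4. The Bernstein polynomial itself

Let $b_f$ be the Bernstein polynomial of $f$. For an isolated singularity, $\lambda-1$ is the largest of Teissier's polar quotients, and is at most the Milnor number $\mu$ [21]. It can be much smaller: an ordinary point of multiplicity $d$ has $\lambda=d$ and $\mu=(d-1)^n$.

**Theorem 3.6.** *Suppose that $n\ge2$ and that the origin is an isolated critical point of $f$. Then $b_f(s)f^s=P\cdot f^{s+1}$ for an operator $P$ of order at most $5n\lambda$.*

*Proof.* Put $p=\lceil n\lambda\rceil+n-2$ and $c=2p+(2n-1)\lambda$. Testing (1) on a general line gives $\lambda\ge2$, whence $c\le5n\lambda$.

Let $\mathcal R$ be the $\mathbf C[s]$-module of germs $P\cdot f^{s+1}$ with $\mathrm{ord}\,P\le c$. The polynomials $a$ such that $ab_ff^s\in\mathcal R$ form an ideal. It suffices to find, for each $\beta\in\mathbf C$, such a polynomial with $a(-\beta)\ne0$.

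We have $b_ff^s\in\mathcal D[s]f^{s+1}\subset V^{>1}$. The polynomial $a=\prod_{1<\gamma\le n}(s+\gamma)^{\nu_\gamma}$ sends this germ into $V^{>n}$, hence into $\mathcal R$ by Proposition 3.1. There remains the case of a rational $\beta$ with $1<\beta\le n$.

Set
$$G=\mathrm{gr}_V^\beta\ \text{ if }\beta\notin\mathbf Z,\qquad G=\mathrm{gr}_V^\beta/\ker(s+\beta)\ \text{ if }\beta\in\mathbf Z .$$
This module is supported at the origin. Up to a shift of $F$, it is a filtered direct summand of a mixed Hodge module. Hence $\mathfrak mF_qG\subset F_{q-1}G$ for all $q$, where $\mathfrak m$ is the maximal ideal [16, 3.2.6].

Let $a_0=\prod_{0<\gamma<\beta}(s+\gamma)^{\nu_\gamma}$. Let $\pi:V^{>0}\to G$ be the $\mathcal D[s]$-linear map sending $w$ to the class of $a_0w$. By Proposition 2.3, $\pi(f^s)\in\mathbf C[s]F_pG$. So $\mathfrak m^{p+1}$ kills both $v=\pi(f^{s+1})$ and $v'=\pi(b_ff^s)$. Moreover $v'\in\mathcal D[s]v$.

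By Kashiwara's equivalence, $G=G_0[\partial_1,\dots,\partial_n]$, where $G_0$ is the subspace killed by $\mathfrak m$. We can therefore write
$$v=\sum_{|e|\le p}\partial^ev_e,\qquad v'=\sum_{|e|\le p}\partial^ev'_e,\qquad v_e,v'_e\in G_0 .$$
Since $v'\in\mathcal D[s]v$, each $v'_e$ is a $\mathbf C[s]$-linear combination of the coefficients of $v$.

On the other hand, $x^ev$ equals $\pm e!\,v_e$ plus a linear combination of the $\partial^{e'-e}v_{e'}$ with $e'>e$. By descending induction on $|e|$, each $v_e$ is obtained from $v$ by an operator of order at most $p-|e|$. So $v'=Qv$ for some $Q\in\mathcal D[s]$ of order at most $2p$.

Put $w=(b_f-Qf)f^s$, so that $\pi(w)=0$. As $Qf^{s+1}\in\mathcal R$, it is enough to find $a$ with $a(-\beta)\ne0$ and $aw\in\mathcal R$.

If $\beta\notin\mathbf Z$, then $a_0w\in V^{>\beta}$. Hence $aw\in V^{>n}$ for some $a$ with $a(-\beta)\ne0$, and Proposition 3.1 gives $aw\in\mathcal R$.

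If $\beta$ is an integer, then $(s+\beta)a_0w\in V^{>\beta}$. Hence $(s+\beta)aw\in V^{>\beta+n-1}$ for some $a$ with $a(-\beta)\ne0$. Proposition 3.1, with $k=\beta$, gives
$$(s+\beta)\,a\,w=P(s)\cdot f^{s+\beta},\qquad\mathrm{ord}\,P\le c .$$
Setting $s=-\beta$ shows that $P(-\beta)\cdot1=0$. So $P=\sum_iP_i\partial_i+(s+\beta)P'$, with $P_i$ and $P'$ of order at most $c$. Dividing by $s+\beta$, we obtain
$$aw=\sum_iP_i\cdot f'_{x_i}f^{s+\beta-1}+P'\cdot f^{s+\beta}.$$
This lies in $\mathcal R$, because $\beta\ge2$. ∎

**Example 3.7.** The singularity must be assumed isolated in Theorem 3.6. Let
$$f=x^4+y^5+z^Nx^2y^3,\qquad N\ge1 .$$
With $\rho=\max(|x|^4,|y|^5)$, we have $|f|\le C\rho$ and $\rho^{4/5}\le C|df|$ near $0$. So $\lambda\le5$, and $\kappa_1(f)\le15$ for every $N$. We show that an operator realizing $b_f$ has order at least $N$.

The family is topologically trivial along the $z$-axis, so the vanishing cycles of $f$ form a local system there. The non-integer roots of $b_f$ are thus the same at the origin as at the nearby points $(0,0,z)$. For $z\ne0$, the germ of $f$ is equivalent, up to a unit, to $x^4+y^5+x^2y^3$. It is classical that $-31/20$ is not a root of the Bernstein polynomial of this curve, where it is replaced by $-11/20$ (see [22]). Hence $b_f(-31/20)\ne0$.

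Suppose now that $b(s)f^s=P\cdot f^{s+1}$ with $\mathrm{ord}\,P<N$. The derivatives $\partial_z^jf^{s+1}$, $0<j<N$, vanish on $z=0$. The equation therefore restricts to a functional equation for $x^4+y^5$, with the same polynomial $b$. It follows that $b$ vanishes at $-3/4-4/5=-31/20$, so $b\ne b_f$.
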